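\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{oss}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotics of the stationary KPZ two-point function: the tails of the scaling function and of the second class particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We determine the tails of the Pr\"ahofer--Spohn scaling function of the KPZ class. We show that $f(y)\sim\frac{27\sqrt3}{4\pi}\,y^{-4}e^{-\frac8{27}|y|^3}$, and we find the exponentially small corrections to every order. For the stationary totally asymmetric exclusion process we obtain the large deviation rate function of the second class particle, together with exact tail asymptotics that hold from the KPZ scale up to any speed less than one.
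\end{abstract}

\section{Introduction}

The Kardar--Parisi--Zhang (KPZ) universality class \cite{KPZ} includes growing interfaces, driven lattice gases and, conjecturally, the sound modes of anharmonic chains \cite{Spohn}. In the stationary regime, the space-time correlations of all these systems are expected to be described by a single function $f$, the KPZ scaling function.

The standard example is the totally asymmetric simple exclusion process (TASEP). Particles on $\Z$ try to jump one step to the right at rate one, and jumps onto occupied sites are suppressed. Let the occupation variables $\eta_0(i)$ at time zero be independent with mean $\rho\in(0,1)$, so that the process is stationary, and put
\[
\chi:=\rho(1-\rho),\qquad v_0:=1-2\rho .
\]
The two-point function of the process is
\begin{equation}
S(j,t):=\operatorname{Cov}\big(\eta_t(j),\eta_0(0)\big)=\chi\,\Prob(X_t=j).
\end{equation}
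Here $X_t$ is the position of a second class particle, placed at the origin in the same Bernoulli environment. It jumps like the other particles, but it exchanges places with any particle that tries to jump onto it. It travels at speed $v_0$ and fluctuates on the scale $t^{2/3}$ \cite{BS10}, and $f$ is the limiting density of these fluctuations \cite{FS,BFP14}. The same function is the density of the endpoint of a stationary directed polymer at zero temperature \cite{MT,Pim}.

An exact expression for $f$ was obtained by Pr\"ahofer and Spohn \cite{PS} from the distributions of Baik and Rains \cite{BR}. Their numerical evaluation indicated a decay $e^{-c|y|^3}$ with $c\approx0.295$, and this is the value quoted in applications (see for example \cite{Spohn}). To our knowledge, the constant has not been determined.

The cubic order of decay has been established in several discrete models, with unspecified constants. For the exit point in stationary last passage percolation there are upper bounds in \cite{Bhatia,EJS} and lower bounds in \cite{SS}. For the second class particle there is an upper bound in \cite{LS}. Sharp constants are known for related quantities in the non-stationary geometries: the endpoint of the point-to-line polymer \cite{BLS}, the midpoint and endpoint of geodesics \cite{AB}, and the covariance of the Airy$_1$ process \cite{BBF}.

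In this paper we find the exact asymptotics of $f$, and we solve the corresponding problem for $X_t$ in the moderate and large deviation regimes.

We use the following expression for $f$ (see \cite[Section 1]{FS}). Let $A_s$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+x'+s)$. It is self-adjoint with $\|A_s\|<1$, and $F_2(s)=\det(\Id-A_s^2)$ is the Tracy--Widom distribution. For $\re y>0$ set
\[
\psi(x):=\int_0^\infty e^{-yu}\Ai(x+s-u)\,\dd u,\qquad r:=\int_0^\infty u\,e^{-yu}\Ai(s-u)\,\dd u,
\]
\begin{equation}\label{defH}
H(s,y):=e^{sy-y^3/3}\,F_2(s)\Big(r+\big\langle A_s\psi,(\Id-A_s^2)^{-1}\psi\big\rangle\Big),
\end{equation}
where the pairing is bilinear. For $y>0$, the Baik--Rains distribution function is $\mathcal F_y(s)=\partial_sH(s+y^2,y)$. It has mean zero and finite variance, and $\mathcal F_{-y}=\mathcal F_y$. Then
\begin{equation}
g(y):=\int_\R s^2\,\dd\mathcal F_y(s),\qquad f(y):=\tfrac14\,g''(y).
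\end{equation}

Two features make this formula hard to use for large $y$. It contains the resolvent of the Airy operator. Moreover, $g(y)$ equals $2y$ up to a super-exponentially small term, and $f$ depends only on that term.

The same resolvent appears in the tacnode kernel, and we follow the way in which Girotti \cite{Gir}, building on Bertola and Cafasso \cite{BC}, dealt with it there. The first step is to absorb the resolvent and the factor $F_2$ into the determinant of a block operator with explicit entries. The second is to pass to Fourier variables, where every entry becomes a Cauchy kernel on contours. In \cite{Gir} the resulting operator is studied through its Riemann--Hilbert problem. Here we expand its determinant, because the variance can then be computed term by term. The first term gives exactly $2y$, and the second gives the tail by classical steepest descent.

The paper is organized as follows. The results are stated in Section \ref{results}. Section \ref{setting} derives the contour representations, both for $f$ and for the TASEP at finite time. The three theorems are proved in Sections \ref{proof1}, \ref{proof2} and \ref{proof3}.

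\section{Results}\label{results}

The known asymptotics of the two-point function concern the KPZ scale: by \cite{FS,BFP14}, the variable $(X_t-v_0t)/(2\chi^{1/3}t^{2/3})$ converges weakly to the law with density $f$. We describe what happens beyond this scale, starting with $f$ itself. For $k\ge1$ put
\begin{gather*}
\kappa_k:=\frac13\Big(1-\frac1{(2k+1)^2}\Big),\\
C_k:=\frac{2\,(k+1)^{2k+2}\,\big(k+\frac12\big)^{3k(k+1)}}{(2\pi)^k\,k^{2k}\,(2k+1)^{5/2}}\prod_{i=1}^k i!\,(i-1)!\,.
\end{gather*}

\begin{thm}[\textbf{Asymptotics as $y\to\pm\infty$}]\label{THMy}
As $y\to\pm\infty$,
\begin{equation}\label{mainf}
f(y)=\frac{27\sqrt3}{4\pi}\;y^{-4}\,e^{-\frac8{27}|y|^3}\big(1+\Oh(|y|^{-3})\big).
\end{equation}
More precisely, let $f_k:=g_k''/4$, where $g_k$ is the explicit $2k$-fold integral \eqref{gk}. Then for every fixed $K\ge0$, as $y\to+\infty$,
\begin{gather}
f(y)=\sum_{k=1}^Kf_k(y)+\Oh\big(f_{K+1}(y)\big),\label{trans}\\
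f_k(y)=C_k\,y^{2-3k(k+1)}\,e^{-\kappa_ky^3}\big(1+\Oh(y^{-3})\big),\label{fk}
\end{gather}
and the last factor in \eqref{fk} has a complete asymptotic expansion in powers of $y^{-3}$.
\end{thm}

The constant is thus $8/27=0.2962\ldots$. For the TASEP, the results are expressed through a parameter $a\in[\rho-1,\rho]$. Put
\begin{equation}\label{defV}
V(a):=\frac{a^3+3\chi a+\chi v_0}{\chi+a^2},\qquad b:=(\rho-a)(1-\rho+a)=\chi-v_0a-a^2 .
\end{equation}
One checks that
\begin{equation}\label{Vprime}
V'(a)=3-\frac{2aV(a)}{\chi+a^2}=1+\frac{2\chi b}{(\chi+a^2)^2}\ge1,
\end{equation}
and that $V$ takes the values $-1,v_0,1$ at $a=\rho-1,0,\rho$. For $|v|\le1$ let $a=a(v)$ be the solution of $V(a)=v$ in $[\rho-1,\rho]$, and define
\begin{gather}
I(v):=\Big|\,v-v_0-3a+v\ln\Big(1+\frac{a^2}\chi\Big)\Big|,\label{defI}\\
Q(v):=\frac{(\chi+a^2)^2\,(2\chi-v_0a)^2}{2\pi\,a^6\,b^2\sqrt{V'(a)}}\qquad(|v|<1,\ v\neq v_0).
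\end{gather}
By \eqref{Vprime}, we have $I(v_0)=0$ and
\begin{equation}\label{Iprime}
I'(v)=\operatorname{sgn}(v-v_0)\,\ln(1+a^2/\chi).
\end{equation}

\begin{thm}[\textbf{Asymptotics as $t\to\infty$}]\label{THMt}
Fix $\rho\in(0,1)$ and $\vartheta>0$. Let $j\in\Z$ and $v=j/t$, with $|v|\le1-\vartheta$. Then, uniformly as $t\,|v-v_0|^3\to\infty$,
\begin{equation}\label{mainX}
\frac{Q(v)}{t^2}\,e^{-tI(v)}\big(1+o(1)\big)=
\begin{cases}
\Prob(X_t\ge j)&\text{if }v>v_0,\\
\Prob(X_t\le j)&\text{if }v<v_0 .
\end{cases}
\end{equation}
If in addition $v$ stays away from $v_0$, then
\begin{equation}\label{mainS}
S(j,t)=\frac{\chi\,a^2}{\chi+a^2}\,\frac{Q(v)}{t^2}\,e^{-tI(v)}\big(1+o(1)\big).
\end{equation}
\end{thm}

At the exponential level we can treat all speeds. Extend $I$ continuously to $\R$ by
\begin{equation}
I(v):=v\ln\frac v{1-\rho}-v+1-\rho\quad(v\ge1),\qquad I(v):=|v|\ln\frac{|v|}\rho-|v|+\rho\quad(v\le-1).
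\end{equation}

\begin{thm}[\textbf{Large deviations}]\label{THMldp}
As $t\to\infty$, $X_t/t$ satisfies a large deviation principle on $\R$ with speed $t$ and rate function $I$.
\end{thm}

These formulas can be read as follows. The $k$-th term in \eqref{trans} is an integral over $2k+1$ variables whose sum is $y$. At the saddle point they are all equal to $y/(2k+1)$, and the exponent is $-y^3/3+y^3/(3(2k+1)^2)$. Three variables give $8/27$. The parameter $a$ locates the analogous saddle point for the TASEP. For $v\ge1$ the second class particle outruns the particles behind it, and $I$ becomes the rate function of an ordinary tagged particle. The second derivative of $I$ jumps from $2$ to $1$ at $v=1$.

The first two theorems are proved independently, and they agree where they overlap. If $j=v_0t+2\chi^{1/3}t^{2/3}y$ with $y\to+\infty$ and $y=o(t^{1/12})$, then \eqref{mainX} becomes
\[
\Prob(X_t\ge j)\sim\frac{243\sqrt3}{32\pi}\,y^{-6}e^{-\frac8{27}y^3},
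\]
which is the integrated tail of \eqref{mainf}.

\begin{oss}
Pr\"ahofer and Spohn \cite{PS} also fitted the Fourier transform of $f$ by a damped oscillation with envelope $k^{-9/4}e^{-k^{3/2}/2}$. A formal saddle point evaluation of the Fourier integral of \eqref{mainf} gives the same envelope, so their fit already points to the value $8/27$. We make no claim about the Fourier transform here.
\end{oss}

\section{The contour integral setting for the two-point function}\label{setting}

Every contour integral below is taken with respect to $\dd\lambda/(2\pi i)$ in each variable, and we omit these differentials.

\subsection{The scaling function}

Put $E(\lambda):=e^{\lambda^3/3-s\lambda}$. Let $D_k$ be the determinant of size $k+1$ whose $i$-th row, $0\le i\le k$, is
\[
\Big(\frac1{y-\lambda_i},\ \frac1{\lambda_i+\mu_1},\ \dots,\ \frac1{\lambda_i+\mu_k}\Big).
\]
By Cauchy's formula,
\begin{equation}\label{cauchy}
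D_k^2=\frac{\prod_{i<i'}(\lambda_i-\lambda_{i'})^2\prod_{l<l'}(\mu_l-\mu_{l'})^2\prod_l(y+\mu_l)^2}{\prod_i(y-\lambda_i)^2\prod_{i,l}(\lambda_i+\mu_l)^2}.
\end{equation}

\begin{prop}\label{propH}
For $s\in\R$ and $0<\beta<\re y$ we have $H=\sum_{k\ge0}H_k$, where
\begin{equation}\label{Hk}
H_k(s,y):=e^{sy-y^3/3}\,\frac{(-1)^k}{k!\,(k+1)!}\int_{(\beta+i\R)^{2k+1}}D_k^2\,\prod_{i=0}^kE(\lambda_i)\prod_{l=1}^kE(\mu_l).
\end{equation}
\end{prop}

\begin{proof}
The last factor in \eqref{defH} is a Schur complement. Therefore, with a determinant on $\mathbb C\oplus L^2(0,\infty)$,
\begin{align*}
e^{y^3/3-sy}H&=\det\begin{bmatrix}r&(A_s\psi)^T\\-\psi&\Id-A_s^2\end{bmatrix}\\
&=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\R_+^k}\det\begin{bmatrix}r&A_s\psi(x_l)\\ \psi(x_i)&A_s^2(x_i,x_l)\end{bmatrix}_{i,l=1}^k\dd x .
\end{align*}
Insert $\Ai(x+s)=\int_{\beta+i\R}E(\lambda)e^{-x\lambda}$. The $(i,l)$ entry of the last matrix, $0\le i,l\le k$, becomes $\int E(\lambda)p_i(\lambda)q_l(\lambda)$, where
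\[
p_0=q_0=\frac1{y-\lambda},\qquad p_i=e^{-x_i\lambda},\qquad q_l=\int\frac{E(\mu_l)\,e^{-x_l\mu_l}}{\lambda+\mu_l}\qquad(i,l\ge1).
\]
By Andr\'eief's identity, its determinant is
\[
\frac1{(k+1)!}\int\det\big[p_l(\lambda_i)\big]_{i,l=0}^k\;D_k\,\prod_{i=0}^kE(\lambda_i)\prod_{l=1}^kE(\mu_l)e^{-x_l\mu_l}.
\]
Integration in $x_1,\dots,x_k$ turns $\det[p_l(\lambda_i)]\prod_le^{-x_l\mu_l}$ into a second factor $D_k$. All the integrals converge absolutely, since $E$ has Gaussian decay on $\beta+i\R$.
\end{proof}

The series is not useful for very negative $s$, where we rely on the following bound.

\begin{lemma}\label{trivial}
For $s\in\R$ and $p:=\re y>0$, we have $|H(s,y)|\le\big(p^{-2}+(2p)^{-1}\big)\,|e^{sy-y^3/3}|$.
\end{lemma}

\begin{proof}
Since $|\Ai|\le1$, we have $|r|\le p^{-2}$. The kernel $\Ai(x+u)$ defines a unitary operator on $L^2(\R)$, so $\|\psi\|^2\le(2p)^{-1}$. If $\alpha_i\in(-1,1)$ are the eigenvalues of $A_s$, then $F_2(s)=\prod_i(1-\alpha_i^2)$. Hence $F_2(s)\,\|A_s(\Id-A_s^2)^{-1}\|\le1$.
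\end{proof}

\begin{prop}\label{propg}
For $y>0$,
\begin{equation}\label{gformula}
g(y)=2y+2\int_\R\big(H(s,y)-H_0(s,y)\big)\,\dd s .
\end{equation}
\end{prop}

\begin{proof}
Let $\nu$ be a signed measure of total mass one and mean $\bar u$, with $\int u^2\,\dd|\nu|<\infty$. Then
\begin{equation}\label{varid}
2\int_\R\Big(\int(s-u)_+\,\dd\nu(u)-(s-\bar u)_+\Big)\dd s=\int(u-\bar u)^2\,\dd\nu(u).
\end{equation}
Indeed, $(s-u)_+-(s-\bar u)_++(u-\bar u)\mathbf 1_{s>\bar u}$ is nonnegative, and its integral in $s$ is $(u-\bar u)^2/2$.

By Lemma \ref{trivial}, $H\to0$ as $s\to-\infty$. So $H=\int(s-u)_+\dd\nu(u)$, where $\nu$ is the Baik--Rains law shifted by $y^2$. This law has mean $y^2$ and variance $g(y)$. Also $H_0=e^{sy-y^3/3}r=\int(s-u)_+\dd\nu_0(u)$, where $\dd\nu_0=e^{yu-y^3/3}\Ai(u)\,\dd u$. From $\int e^{yu}\Ai(u)\,\dd u=e^{y^3/3}$ we see that $\nu_0$ has mass one, mean $y^2$ and variance $2y$. Apply \eqref{varid} to both measures and subtract.
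\end{proof}

\subsection{The exclusion process}

Fix $t>0$ and $j\in\Z$. Let $J$ be the number of particles that go from $(-\infty,0]$ at time $0$ to $(j,\infty)$ at time $t$, minus the number that go from $(0,\infty)$ to $(-\infty,j]$. Then $J\ge-|j|$ and $\bar J:=\E J=\chi t-\rho j$. We use four known facts.

\begin{enumerate}
\item[(F1)] $\Var J=\chi\,\E|X_t-j|$ and $\E X_t=v_0t$ \cite{FF,BS07}.

\item[(F2)] If the sites to the right of a particle are initially independent Bernoulli$(\rho)$, its jumps form a Poisson process of rate $1-\rho$ \cite[Chapter VIII, Section 4]{Lig}.

\item[(F3)] Condition the Bernoulli measure on a hole at $0$ and a particle at $1$, and give both the label $0$. Label the particles increasingly to the left and the holes increasingly to the right. For $m,n\ge0$, particle $n$ passes hole $m$ across the bond $(m-n,m-n+1)$. The time $G(m,n)$ at which this happens is distributed as the last passage time from $(0,0)$ to $(m,n)$ with independent exponential weights. Their rates are $1-\rho$ on the horizontal axis, $\rho$ on the vertical axis and $1$ in the bulk, and the weight at the origin is zero \cite{BCS}.

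\item[(F4)] Change the rate on the vertical axis to $\rho+\eps<1$, and put an exponential weight of rate $\eps$ at the origin. The new last passage time $G^\eps$ satisfies $\Prob(G^\eps\le t)=\det(\Id-\mathcal K)_{L^2(t,\infty)}$, where
\[
\mathcal K(x,x')=\int_{\gamma_R'}\int_{\gamma_L'}\frac{e^{-xz+x'w}}{z-w}\,\frac{\Theta(z)}{\Theta(w)},\qquad\Theta(z)=\frac{z^n\,(z-\rho)}{(1-z)^m\,(z-\rho-\eps)} .
\]
The contour $\gamma_R'$ goes clockwise around $\rho+\eps$ and $1$, the contour $\gamma_L'$ goes counterclockwise around $0$ and $\rho$, and $\re w<\re z$ \cite{BP,FS}.
\end{enumerate}

Let $\gamma_R$ be a clockwise circle around $\rho$ and $1$, and $\gamma_L$ a counterclockwise circle around $0$, each outside the other. For $n\in\Z$ put
\[
\varphi_n(z):=e^{-tz}z^n(1-z)^{-n-j},\qquad U(n):=\chi^{-1}\,\E(J-n)_+ ,
\]
\begin{equation}\label{Tk}
T_k(n):=\frac{(-1)^k}{k!\,(k+1)!}\int_{\gamma_R^{k+1}}\int_{\gamma_L^k}\Big(\det\Big[\frac1{z_i-w_l}\Big]_{i,l=0}^k\Big)^2\prod_{i=0}^k\frac{\varphi_n(z_i)}{\varphi_n(w_i)} .
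\end{equation}
Here $w_0:=\rho$ is not integrated. Note that $T_k(n)=0$ for $k>\max(n,0)$, because the integrand contains the squared Vandermonde determinant of $w_1,\dots,w_k$. We will use several times that
\begin{equation}\label{shift}
1-\frac{\varphi_{n+1}(z)\,\varphi_n(\rho)}{\varphi_n(z)\,\varphi_{n+1}(\rho)}=\frac{\rho-z}{\rho(1-z)} .
\end{equation}

The next statement is the finite time version of Proposition \ref{propH}. The limit $\eps\to0$ in its proof is the shift argument of \cite{BR,FS}.

\begin{prop}\label{propU}
\begin{enumerate}
\item[(i)] If $n\ge0$ and $n+j\ge0$, then $U(n)=\sum_{k\ge0}T_k(n)$.
\item[(ii)] If $n+j\le0$, then $U(n)-T_0(n)=\chi^{-1}\E(n-J)_+$.
\item[(iii)] If $n\le0$, then $U(n)=T_0(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Number the particles that start in $(-\infty,0]$ by $1,2,\dots$ from right to left. Then $(J-n)_+$ counts the $i\ge1$ for which particle $i+n$ is to the right of $j$ at time $t$. Jumps across the bond $(0,1)$ occur with intensity $\chi$, and right after such a jump the configuration has the conditioned law in (F3). Summing over these jumps gives
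\begin{equation}\label{palm}
U(n)=\int_0^\infty\Prob\big(u+G(n+j,n)\le t\big)\,\dd u=\E\big(t-G(n+j,n)\big)_+ .
\end{equation}
Conditioning on all the weights except the one at the origin, we see that the right side equals $\lim_{\eps\to0}\eps^{-1}\Prob(G^\eps\le t)$, with $m=n+j$.

Put $\varphi^\eps(z):=\varphi_n(z)(z-\rho)/(z-\rho-\eps)$. Expand the determinant in (F4), integrate in the $x$ variables and symmetrize. This gives the finite sum
\[
\Prob(G^\eps\le t)=\sum_{k\ge0}\frac{(-1)^k}{(k!)^2}\int_{(\gamma_R')^k}\int_{(\gamma_L')^k}\Big(\det\Big[\frac1{z_i-w_l}\Big]_{i,l=1}^k\Big)^2\prod_{i=1}^k\frac{\varphi^\eps(z_i)}{\varphi^\eps(w_i)} .
\]
Move $\gamma_L'$ to $\gamma_L$. This crosses the simple pole of $1/\varphi^\eps$ at $\rho$, with residue $-\eps/\varphi_n(\rho)$. At most one $w_l$ can be evaluated there, since otherwise the determinant vanishes. Let $\Sigma$ be the sum of the terms in which no residue is taken.

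In the other terms, each $z_i$ now has a simple pole at $\rho$, coming from $\varphi^\eps(z_i)/(z_i-\rho)^2$, with residue $-\varphi_n(\rho)/\eps$. Write $\gamma_R'$ as $\gamma_R$ plus a small counterclockwise circle around $\rho$. Taking a residue at $z_i=\rho$ removes one row and one column from the determinant, and leaves no pole at $\rho$ in the other variables. There are $k^2$ choices of the pair $(i,l)$, and the product of the two residues is one. So these contributions add up to $-\Sigma$.

What remains is $\eps\sum_kT_k(n)$, with $\varphi^\eps$ in place of $\varphi_n$ in the integrated variables. Divide by $\eps$ and let $\eps\to0$.

(ii) The only pole of the integrand of $T_0(n)$ inside $\gamma_R$ is $\rho$. Hence $T_0(n)=-\varphi_n'(\rho)/\varphi_n(\rho)=(\bar J-n)/\chi$, and the claim follows.

(iii) By (ii), the claim holds for $n\le-|j|$. It is therefore enough to compare the differences of the two sides for $n\le0$. We have $J<n$ if and only if the $(1-n)$-th particle to the right of the origin is at a position $\le j$ at time $t$. By (F2), this position has the generating function
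\[
\Big(\frac{\rho\xi}{1-(1-\rho)\xi}\Big)^{1-n}e^{(1-\rho)t(\xi-1)} .
\]
Divide by $1-\xi$ and extract the coefficient of $\xi^j$ by Cauchy's formula, in the variable $z=1-(1-\rho)\xi$. The result is $\Prob(J<n)$, written as an integral around $z=1$. Including the pole at $\rho$ in the contour, we get
\[
\Prob(J\ge n)=-\int_{\gamma_R}\frac{\varphi_{n-1}(z)}{\varphi_{n-1}(\rho)}\,\frac{1-\rho}{(z-\rho)(1-z)} .
\]
The left side is $\chi(U(n-1)-U(n))$. By \eqref{shift}, the right side is $\chi(T_0(n-1)-T_0(n))$.
\end{proof}

As in Proposition \ref{propg}, the term $T_0$ accounts exactly for the linear part of the variance. Put
\[
M(j):=\E(X_t-j)_+,\qquad R(n):=-\int_{\gamma_R}\frac{\varphi_n(z)}{\varphi_n(\rho)}\,\frac{\rho(1-z)}{(z-\rho)^3} .
\]

\begin{prop}\label{propM}
For every integer $n_+\ge1$,
\begin{equation}\label{Mformula}
M(j)=\sum_{n=1}^{n_+-1}\big(U(n)-T_0(n)\big)+\sum_{n\ge n_+}U(n)-R(n_+).
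\end{equation}
\end{prop}

\begin{proof}
Let $N=-|j|$. Since $J\ge N$,
\[
2\chi\sum_{n\ge N}U(n)=\Var J+(\bar J-N)^2+(\bar J-N).
\]
The integrand of $R(N)$ has no pole at $1$. Its residue at $\rho$ gives
\begin{align*}
2\chi R(N)&=(\bar J-N+\rho)^2-N(1-\rho)^2+(N+j-1)\rho^2\\
&=(\bar J-N)^2+(\bar J-N)+\chi(j-v_0t).
\end{align*}
By (F1), $\Var J=\chi(j-v_0t)+2\chi M(j)$. Hence $M(j)=\sum_{n\ge N}U(n)-R(N)$. By \eqref{shift} we have $R(n)-R(n+1)=T_0(n)$, so $R(N)=\sum_{n=N}^{n_+-1}T_0(n)+R(n_+)$. The terms with $n\le0$ cancel by Proposition \ref{propU}(iii).
\end{proof}

\section{Proof of Theorem \ref{THMy}}\label{proof1}

Since $f$ is even, we only consider $y\to+\infty$. The error terms are estimated for complex $y$, so that they can be differentiated. We write $p=\re y$.

\subsection{Estimates on the phases}

\begin{lemma}\label{lemmaHk}
For $s\in\R$, $k\ge0$ and $0<\beta\le p/2$,
\begin{equation}
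|H_k(s,y)|\le\frac{|e^{sy-y^3/3}|}{k!}\,\beta^{-3k-5/2}\,e^{(2k+1)(\beta^3/3-s\beta)} .
\end{equation}
\end{lemma}

\begin{proof}
The entries of $D_k$ are bounded by $1/\beta$, so Hadamard's inequality gives $|D_k|^2\le(k+1)^{k+1}\beta^{-2k-2}$. Since $|E(\beta+i\alpha)|=e^{\beta^3/3-s\beta-\beta\alpha^2}$, each integration contributes a factor $(4\pi\beta)^{-1/2}e^{\beta^3/3-s\beta}$. Finally, $(k+1)^{k+1}/(k+1)!\le e^{k+1}\le(4\pi)^{k+1/2}$.
\end{proof}

\subsection{The model integrals}

For $k\ge1$ and $y>0$ we compute $g_k(y):=2\int_\R H_k(s,y)\,\dd s$. In \eqref{Hk} choose
\[
\beta=\frac y{2k+1},\qquad\eps=\beta^{-3/2},\qquad\lambda_i=\beta(1+i\eps u_i),\qquad\mu_l=\beta(1+i\eps u_l').
\]
The dependence on $s$ reduces to the factor $\exp\big(-is\beta^{-1/2}(\sum u_i+\sum u_l')\big)$. So $H_k(\cdot,y)$ is the Fourier transform of a Schwartz function, and integration in $s$ restricts the variables to the hyperplane $\Pi=\{\sum u_i+\sum u_l'=0\}$. We give $\Pi$ the Lebesgue measure in any $2k$ of the coordinates.

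The $k^2$ squared differences in \eqref{cauchy} produce the sign $(-1)^{k^2}$, which cancels $(-1)^k$. We obtain
\begin{equation}\label{gk}
g_k(y)=\frac{2\,(2k+2)^{2k}\;\beta^{-3k(k+1)-2}\,e^{-\kappa_ky^3}}{k!\,(k+1)!\,(2\pi)^{2k}\,(2k)^{2k+2}\,2^{2k(k+1)}}\;P_k(\eps).
\end{equation}
Here, with $\Delta$ denoting the Vandermonde determinant,
\begin{gather*}
P_k(\eps):=\int_\Pi\Delta(u)^2\Delta(u')^2e^{-|u|^2-|u'|^2}\,\Omega(\eps,u,u')\,\dd u\,\dd u',\\
\Omega:=\frac{e^{-\frac{i\eps}3(\sum u_i^3+\sum u_l'^3)}\prod_l\big(1+\frac{i\eps u_l'}{2k+2}\big)^2}{\prod_i\big(1-\frac{i\eps u_i}{2k}\big)^2\prod_{i,l}\big(1+\frac{i\eps(u_i+u_l')}2\big)^2}.
\end{gather*}

\begin{lemma}\label{lemmaP}
The function $P_k$ is smooth and even on $\R$, and
\[
P_k(0)=\frac{(2\pi)^k\,2^{-k(k+1)}}{\sqrt{2k+1}}\prod_{i=1}^{k+1}i!\,\prod_{i=1}^ki!\,.
\]
\end{lemma}

\begin{proof}
Every factor in the denominator of $\Omega$ has modulus at least one. So each derivative of $\Omega$ in $\eps$ is bounded by a polynomial in $(u,u')$, locally uniformly in $\eps$, and $P_k$ is smooth. The substitution $(u,u')\to(-u,-u')$ shows that it is even.

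The Vandermonde factors are invariant under a common shift of all the variables. Under the weight $\Delta(u)^2\Delta(u')^2e^{-|u|^2-|u'|^2}$ on $\R^{2k+1}$, the sum of the variables is therefore a centred Gaussian of variance $(2k+1)/2$. Thus $P_k(0)=Z_{k+1}Z_k/\sqrt{\pi(2k+1)}$, where
\[
Z_m:=\int_{\R^m}\Delta(u)^2e^{-|u|^2}\dd u=(2\pi)^{m/2}2^{-m^2/2}\prod_{i=1}^mi!\,.\qedhere
\]
\end{proof}

\subsection{Approximation and error term}

\begin{lemma}\label{lemmaG}
For $K\ge0$, the function
\[
G_K(y):=2\int_\R\Big(H(s,y)-\sum_{k=0}^KH_k(s,y)\Big)\dd s
\]
is analytic for $p>2$. With $N=2K+3$, it satisfies
\begin{equation}\label{Gbound}
|G_K(y)|\le C\,p^2\,|e^{-y^3/3}|\,e^{p^3/(3N^2)},
\end{equation}
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
For $s\le1$ use Lemma \ref{trivial}, and Lemma \ref{lemmaHk} with $\beta=(1+|s|)^{-1}$. The integrand is at most $C(1+|s|)^{3K+5/2}e^{sp}|e^{-y^3/3}|$. This range contributes at most $Ce^p|e^{-y^3/3}|$.

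For $s\ge1$ the integrand is $\sum_{k>K}H_k$. Take $\beta=\min(\sqrt s,p/2)$, so that $\beta\ge1$ and $\beta^3/3-s\beta<0$. Lemma \ref{lemmaHk} gives
\[
\sum_{k>K}|H_k|\le e\,|e^{-y^3/3}|\,\exp\big(sp+N(\beta^3/3-s\beta)\big).
\]
If $s\le p^2/4$, the last exponent is $sp-\frac23Ns^{3/2}\le p^3/(3N^2)$. If $s\ge p^2/4$, it is at most $-\frac p2(s-p^2/4)$, because $N\ge3$. Integrating in $s$ proves \eqref{Gbound}. The integrand is analytic in $y$ and the bounds are locally uniform, so $G_K$ is analytic.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{THMy}}

By Proposition \ref{propg}, for real $y>2$ we have
\[
g(y)=2y+\sum_{k=1}^Kg_k(y)+G_K(y).
\]
On the circle of radius $y^{-2}$ around $y$, the exponent in \eqref{Gbound} changes by a bounded amount. Cauchy's estimate then gives
\begin{equation}\label{Gsecond}
G_K''(y)=\Oh\big(y^6e^{-\kappa_{K+1}y^3}\big).
\end{equation}
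By Lemma \ref{lemmaP}, $P_k(\eps)$ has an asymptotic expansion in powers of $\eps^2=(2k+1)^3y^{-3}$, which may be differentiated term by term. Hence
\[
f_k(y)=\tfrac14(3\kappa_ky^2)^2g_k(y)\big(1+\Oh(y^{-3})\big)=\frac{4k^2(k+1)^2}{(2k+1)^4}\,y^4g_k(y)\big(1+\Oh(y^{-3})\big),
\]
with a complete expansion in $y^{-3}$. Inserting \eqref{gk} and the value of $P_k(0)$ gives \eqref{fk}. Since $\kappa_{K+2}>\kappa_{K+1}$, the estimate \eqref{Gsecond} with $K+1$ in place of $K$ gives \eqref{trans}. Finally $\kappa_1=8/27$ and $C_1=27\sqrt3/(4\pi)$, which proves \eqref{mainf}.\qed

\section{Proof of Theorem \ref{THMt}}\label{proof2}

Exchanging particles with holes and reflecting the lattice sends $(\rho,X_t,a)$ to $(1-\rho,-X_t,-a)$. We may therefore assume $v_0<v\le1-\vartheta$. Put
\[
\delta:=v-v_0\in(0,2),\qquad\Lambda:=t\delta^3\to\infty .
\]
The positive constants $c,C$, and those implied by $\asymp$, depend only on $\rho$ and $\vartheta$. By \eqref{Vprime} and \eqref{Iprime},
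\begin{equation}\label{sizes}
a\asymp\delta,\qquad\rho-a\ge c,\qquad tI(v)\asymp\Lambda .
\end{equation}
We will show that the right side of \eqref{Mformula} is dominated by the terms $T_1(n)$.

\subsection{Estimates on the phases}

For real $n$ and $x\in(0,1)$, write
\[
h_n(x):=\ln\varphi_n(x)=-tx+n\,\ell(x)-j\ln(1-x),\qquad\ell(x):=\ln\frac x{1-x}.
\]
For $n<n_e:=t(1-v)^2/4$, put
\[
d_n:=\sqrt{(1-v)^2-4n/t},\qquad \mathsf z_n:=\frac{1-v+d_n}2,\qquad \mathsf w_n:=\frac{1-v-d_n}2 .
\]
Then $n=t\,\mathsf z_n\mathsf w_n$, $\;n+j=t(1-\mathsf z_n)(1-\mathsf w_n)$, $\;\rho-\mathsf z_n=(\delta-d_n)/2$, and
\begin{equation}\label{hprime}
h_n'(x)=\frac{t\,(x-\mathsf z_n)(x-\mathsf w_n)}{x(1-x)} .
\end{equation}
When $0<\mathsf w_n<\mathsf z_n<\rho$, the critical value of the phase in $T_1(n)$ is
\[
\Phi(n):=2h_n(\mathsf z_n)-h_n(\mathsf w_n)-h_n(\rho).
\]
Its derivatives are
\begin{equation}\label{Phider}
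\begin{gathered}
\Phi'(n)=2\ell(\mathsf z_n)-\ell(\mathsf w_n)-\ell(\rho),\\
\Phi''(n)=-\frac1{td_n}\Big(\frac2{\mathsf z_n(1-\mathsf z_n)}+\frac1{\mathsf w_n(1-\mathsf w_n)}\Big)\le-\frac{12}{t\delta}.
\end{gathered}
\end{equation}

To locate the maximum of $\Phi$, put $z_*:=\rho-a$ and $w_*:=(1-\rho)z_*^2/(\chi+a^2)$. A direct computation with \eqref{defV} gives
\begin{equation}\label{star}
1-w_*=\frac{\rho(1-z_*)^2}{\chi+a^2},\qquad z_*+w_*=1-v,\qquad d_*:=z_*-w_*=\frac{ab}{\chi+a^2}.
\end{equation}
So $z_*,w_*$ are the critical points for $n_*:=tz_*w_*$. By \eqref{sizes}, $d_*\asymp\delta$ and $w_*\ge c$. Moreover,
\[
\frac{z_*^2}{\rho\,w_*}=\frac{(1-z_*)^2}{(1-\rho)(1-w_*)}=1+\frac{a^2}\chi ,\qquad 2z_*-w_*-\rho=v-v_0-3a .
\]
It follows that $\Phi'(n_*)=0$ and $\Phi(n_*)=-tI(v)$. By \eqref{Phider},
\begin{equation}\label{Phibound}
\Phi(n)\le-tI(v)-\frac{6\,(n-n_*)^2}{t\delta}.
\end{equation}

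\begin{lemma}\label{window}
For large $\Lambda$ there are integers $n_-<n_*<n_+<n_e$ with the following properties.
\begin{enumerate}
\item[(a)] $n_*-n_-\asymp n_+-n_*\asymp n_e-n_+\asymp t\delta^2$.
\item[(b)] For $n\in[n_-,n_+]$ we have $d_n\asymp\rho-\mathsf z_n\asymp\delta$, $\;\mathsf w_n\ge c$ and $h_n(\mathsf z_n)-h_n(\mathsf w_n)\le-c\Lambda$.
\item[(c)] $h_{n_+}(\mathsf z_{n_+})-h_{n_+}(\rho)\le-tI(v)-c\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a small constant $\eps>0$, let $n_+$ and $n_-$ be the integers closest to the solutions of $d_n=\eps\delta$ and $d_n=d_*+\eps\delta$, respectively. Rounding changes $d_n^2$ by $\Oh(1/t)=o(\delta^2)$. If $\eps$ is small, then on $[n_-,n_+]$ we have $\rho-\mathsf z_n\ge a/2$ and $\mathsf w_n\ge w_*/2$. By \eqref{hprime}, also $h_n(\mathsf w_n)-h_n(\mathsf z_n)\asymp td_n^3$. This proves (a) and (b).

The left side of (c) equals $\Phi(n_+)+h_{n_+}(\mathsf w_{n_+})-h_{n_+}(\mathsf z_{n_+})$. For small $\eps$ we have $n_+-n_*\ge td_*^2/8$. So by \eqref{Phibound} the left side is at most $-tI(v)-c_1\Lambda+C_1\eps^3\Lambda$, with $c_1,C_1$ independent of $\eps$. We fix $\eps$ so that $C_1\eps^3\le c_1/2$.
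\end{proof}

For $\nu\in[n_-,n_+]$ we take as contours the circles
\begin{equation}\label{circles}
\gamma_R:\ z=1-(1-\mathsf z_\nu)e^{-i\alpha},\qquad\gamma_L:\ w=\mathsf w_\nu e^{i\alpha},\qquad|\alpha|\le\pi .
\end{equation}

\begin{lemma}\label{descent}
Let $\nu\in[n_-,n_+]$, and let $n$ be an integer with $\max(0,-j)\le n\le\nu$. On the circles \eqref{circles},
\begin{equation}\label{gauss}
|\varphi_n(z)|\le\varphi_n(\mathsf z_\nu)\,e^{-ct\delta\alpha^2},\qquad|\varphi_n(w)|^{-1}\le\varphi_n(\mathsf w_\nu)^{-1}e^{-ct\delta\alpha^2}.
\end{equation}
Consequently, for all $k\ge0$,
\begin{equation}\label{Tbound}
|T_k(n)|\le\frac{C^{k+1}}{k!\,\delta}\exp\Big(h_n(\mathsf z_\nu)-h_n(\rho)+k\big(h_n(\mathsf z_\nu)-h_n(\mathsf w_\nu)\big)\Big),
\end{equation}
and $h_n(\mathsf z_\nu)-h_n(\mathsf w_\nu)\le-c\Lambda$.
\end{lemma}

\begin{proof}
Let $q=1-\cos\alpha$. On $\gamma_R$ we have $\re z=\mathsf z_\nu+(1-\mathsf z_\nu)q$ and $|z|^2=\mathsf z_\nu^2+2(1-\mathsf z_\nu)q$. Using $\ln(1+x)\le x$ and $0\le n\le t\,\mathsf z_\nu\mathsf w_\nu$, we get
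\[
\ln\Big|\frac{\varphi_n(z)}{\varphi_n(\mathsf z_\nu)}\Big|\le-(1-\mathsf z_\nu)\,q\Big(t-\frac n{\mathsf z_\nu^2}\Big)\le-\frac{1-\mathsf z_\nu}{\mathsf z_\nu}\,td_\nu\,q .
\]
On $\gamma_L$ we have $|1-w|^2=(1-\mathsf w_\nu)^2+2\mathsf w_\nu q$. In the same way,
\[
\ln\Big|\frac{\varphi_n(\mathsf w_\nu)}{\varphi_n(w)}\Big|\le-\mathsf w_\nu\,q\Big(t-\frac{n+j}{(1-\mathsf w_\nu)^2}\Big)\le-\frac{\mathsf w_\nu}{1-\mathsf w_\nu}\,td_\nu\,q .
\]
This proves \eqref{gauss}.

The circle $\gamma_R$ is at distance $d_\nu$ from $\gamma_L$ and at distance $\rho-\mathsf z_\nu$ from $\rho$. By Hadamard's inequality, the squared determinant in \eqref{Tk} is at most $(k+1)^{k+1}(C/\delta)^{2k+2}$. Each of the $2k+1$ integrations contributes $C(t\delta)^{-1/2}$. Since $\delta^{-2k-2}(t\delta)^{-k-1/2}=\delta^{-1}\Lambda^{-k-1/2}\le\delta^{-1}$, we obtain \eqref{Tbound}. The last claim follows from Lemma \ref{window}(b), because $h_n(\mathsf z_\nu)-h_n(\mathsf w_\nu)$ increases with $n$.
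\end{proof}

\subsection{The leading term}

\begin{lemma}\label{leading}
As $\Lambda\to\infty$,
\[
\sum_{n=n_-}^{n_+-1}T_1(n)=\frac\chi{a^2}\,\frac{Q(v)}{t^2}\,e^{-tI(v)}\big(1+o(1)\big),
\]
and the right side is $\asymp\delta^{-2}\Lambda^{-2}e^{-tI(v)}$.
\end{lemma}

\begin{proof}
By Cauchy's formula,
\[
T_1(n)=-\frac12\int_{\gamma_R^2}\int_{\gamma_L}\frac{(z_0-z_1)^2(\rho-w)^2}{(z_0-\rho)^2(z_1-\rho)^2(z_0-w)^2(z_1-w)^2}\,\frac{\varphi_n(z_0)\varphi_n(z_1)}{\varphi_n(\rho)\varphi_n(w)} .
\]
Use the circles \eqref{circles} with $\nu=n$, and put
\[
\sigma_R^2:=\frac1{h_n''(\mathsf z_n)}=\frac{\mathsf z_n(1-\mathsf z_n)}{td_n},\qquad\sigma_L^2:=-\frac1{h_n''(\mathsf w_n)}=\frac{\mathsf w_n(1-\mathsf w_n)}{td_n}.
\]
Both $\sigma_R$ and $\sigma_L$ are $\asymp(t\delta)^{-1/2}=\delta\Lambda^{-1/2}$. Parametrize the circles by arc length from their points $\mathsf z_n$ and $\mathsf w_n$, written as $\sigma_Rx_0$, $\sigma_Rx_1$ and $\sigma_Lx$.

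For bounded $x_0,x_1,x$, the phase equals $\Phi(n)-(x_0^2+x_1^2+x^2)/2+\Oh(\Lambda^{-1/2})$, because $h_n'''=\Oh(t)$ near the critical points. Also $(z_0-z_1)^2=-\sigma_R^2\big((x_0-x_1)^2+o(1)\big)$, and the other rational factors are asymptotic to their values at the critical points. For domination we use \eqref{gauss}, the fact that the denominators have their smallest modulus at the critical points, and the bounds $|z_0-z_1|\le\sigma_R|x_0-x_1|$ and $|\rho-w|\le C(\rho-\mathsf w_n)(1+|x|)$. Hence, uniformly for $n\in[n_-,n_+]$,
\[
T_1(n)=B(n)\,e^{\Phi(n)}\big(1+o(1)\big),\qquad B(n):=\frac{\sigma_R^4\,\sigma_L\,(\rho-\mathsf w_n)^2}{(2\pi)^{3/2}\,(\rho-\mathsf z_n)^4\,d_n^4}\asymp\delta^{-1}\Lambda^{-5/2}.
\]

Now write $n=n_*+u\sqrt{t\delta}$. For bounded $u$ we have $d_n-d_*=\Oh(\delta\Lambda^{-1/2})$, so $B(n)/B(n_*)\to1$ and $\Phi''(n)/\Phi''(n_*)\to1$. The sum over $n$ is a Riemann sum in $u$ with mesh $(t\delta)^{-1/2}\to0$. Its range exhausts $\R$ by Lemma \ref{window}(a), and it is dominated by means of \eqref{Phibound}. It is therefore asymptotic to
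\[
B(n_*)\sqrt{\frac{2\pi}{|\Phi''(n_*)|}}\;e^{-tI(v)}=\frac{b^2\,\tilde b\,(\rho-w_*)^2}{2\pi\,t^2a^4d_*^6\sqrt{1+2\tilde b/b}}\;e^{-tI(v)},
\]
where $b=z_*(1-z_*)$ and $\tilde b:=w_*(1-w_*)$. By \eqref{star} and \eqref{Vprime},
\[
\tilde b=\frac{\chi b^2}{(\chi+a^2)^2},\qquad\rho-w_*=\frac{a(2\chi-v_0a)}{\chi+a^2},\qquad1+\frac{2\tilde b}b=V'(a).
\]
Substituting these and the value of $d_*$ gives the stated formula. Its size follows from \eqref{sizes}.
\end{proof}

\subsection{Approximation and error term}

We need one more known estimate. Let $G^\circ(m,n)$ be the last passage time across an $m\times n$ rectangle of independent rate one exponential weights. It has the law of the largest eigenvalue of a complex Wishart matrix \cite{Joh}, and by \cite[Theorem 2]{LR},
\begin{equation}\label{LR}
\Prob\big(G^\circ(m,n)\le(1-\eps)(\sqrt m+\sqrt n)^2\big)\le Ce^{-c\,mn\,\eps^3}\qquad(0<\eps\le1).
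\end{equation}

\begin{lemma}\label{errorX}
As $\Lambda\to\infty$,
\[
M(j)=\sum_{n=n_-}^{n_+-1}T_1(n)+\Oh\big(\delta^{-2}e^{-tI(v)-c\Lambda}\big).
\]
\end{lemma}

\begin{proof}
Write $I=I(v)$. We bound the other terms of \eqref{Mformula} range by range. Powers of $\Lambda$ are absorbed by decreasing $c$.

\emph{The range $n_-\le n<n_+$.} Here $U-T_0=\sum_{k\ge1}T_k$. By \eqref{Tbound} with $\nu=n$ and \eqref{Phibound}, we have $\sum_{k\ge2}|T_k(n)|\le C\delta^{-1}e^{-tI-c\Lambda}$. There are $\Oh(t\delta^2)=\Oh(\Lambda/\delta)$ values of $n$.

\emph{The range $\max(1,-j)\le n<n_-$.} Use \eqref{Tbound} with $\nu=n_-$. For $k=1$ the exponent there is $\Phi(n_-)-(n_--n)\Phi'(n_-)$. By \eqref{Phider}, \eqref{Phibound} and Lemma \ref{window}(a), we have $\Phi'(n_-)\ge c\delta$ and $\Phi(n_-)\le-tI-c\Lambda$. Hence
\begin{equation}\label{leftrange}
|U(n)-T_0(n)|\le C\delta^{-1}e^{-tI-c\Lambda-c\delta(n_--n)},
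\end{equation}
and summing over $n$ costs a factor $C/\delta$.

\emph{The range $1\le n<-j$.} By Proposition \ref{propU}(ii), the terms are nonnegative and at most the term with $n=-j$. That term obeys \eqref{leftrange}, with $n_--n=n_-+j\ge(1-\rho)^2t$. There are fewer than $t$ terms, and $t\delta^{-1}e^{-ct\delta}\le C\delta^{-2}$.

\emph{The term $R(n_+)$.} By \eqref{gauss} with $n=\nu=n_+$ and Lemma \ref{window}(c),
\[
|R(n_+)|\le C\delta^{-3}(t\delta)^{-1/2}e^{-tI-c\Lambda}\le C\delta^{-2}e^{-tI-c\Lambda}.
\]

\emph{The range $n_+\le n<n_2:=\lceil n_e+t\delta^2\rceil$.} The function $U$ is decreasing, and $U(n_+)\le C\delta^{-1}e^{-tI-c\Lambda}$ by \eqref{Tbound} and Lemma \ref{window}(c). There are $\Oh(\Lambda/\delta)$ values of $n$.

\emph{The range $n\ge n_2$.} The $n$-th particle from the right in $(-\infty,0]$ stays behind the $n$-th particle of a coupled TASEP started from the step configuration. So $\Prob(J\ge n)\le\Prob(G^\circ(n+j,n)\le t)$. Write $n=n_e+r$ with $r\ge t\delta^2$. Since $\sqrt{n_e+j}+\sqrt{n_e}=\sqrt t$, we have $(\sqrt{n+j}+\sqrt n)^2\ge t+4r$. Also $n(n+j)\ge c(t+r)^2$. Now \eqref{LR} with $\eps=4r/(t+4r)$ gives
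\[
\Prob(J\ge n)\le Ce^{-cr^3/(t+r)}\le Ce^{-c\Lambda\delta r}.
\]
Therefore
\[
\chi\sum_{n\ge n_2}U(n)=\sum_{i\ge1}i\,\Prob(J\ge n_2+i)\le C\delta^{-2}e^{-c\Lambda^2}.
\]
This is small enough, since $tI\le C\Lambda$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{THMt}}

Lemmas \ref{leading} and \ref{errorX} show that, uniformly as $\Lambda\to\infty$,
\begin{equation}\label{Masym}
M(j)=\frac\chi{a^2}\,\frac{Q(v)}{t^2}\,e^{-tI(v)}\big(1+o(1)\big).
\end{equation}
Since $\vartheta$ is arbitrary, we may also apply this to the shifted values of $j$ below. We have $\Prob(X_t\ge j)=M(j-1)-M(j)$. It suffices to argue along sequences on which $\delta$ converges.

Suppose first that the limit of $\delta$ is positive. By \eqref{Masym} and \eqref{Iprime}, $M(j-1)/M(j)=1+a^2/\chi+o(1)$. This gives \eqref{mainX}. Taking one more difference gives
\[
\Prob(X_t=j)=\frac{a^2}{\chi+a^2}\,\Prob(X_t\ge j)\big(1+o(1)\big),
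\]
which is \eqref{mainS}.

Suppose now that $\delta\to0$. Since $M$ is convex, for every integer $r\ge1$
\[
\frac{M(j)-M(j+r)}r\le\Prob(X_t\ge j)\le\frac{M(j-r)-M(j)}r .
\]
Fix $\eps>0$ and take $r=\lceil\eps/I'(v)\rceil$. Then $r=\Oh(\delta^{-2})=o(t\delta)$, so replacing $j$ by $j\pm r$ changes $a$, $Q$ and $I'$ by factors $1+o(1)$. By \eqref{Masym}, $M(j\pm r)/M(j)\to e^{\mp\eps}$. All the limit points of $\Prob(X_t\ge j)/(I'(v)M(j))$ therefore lie between $(1-e^{-\eps})/\eps$ and $(e^\eps-1)/\eps$. Let $\eps\to0$. Since $I'(v)\sim a^2/\chi$, we again obtain \eqref{mainX}.\qed

\section{Proof of Theorem \ref{THMldp}}\label{proof3}

The function $I$ is continuous, vanishes at $v_0$, is strictly monotone on each side of $v_0$, and tends to infinity. By the particle-hole symmetry, it is enough to show that
\begin{equation}\label{ldp}
\lim_{t\to\infty}t^{-1}\ln\Prob(X_t\ge vt)=-I(v)\qquad\text{for all }v>v_0 .
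\end{equation}
For $v<1$ this follows from Theorem \ref{THMt}. Let $v\ge1$.

Treat the second class particle as an ordinary one, and attach a rate one clock to each particle. This gives a TASEP with a particle at the origin, whose position we call $Y_t$. The second class label starts on this particle. It passes to the left neighbour of its carrier whenever that neighbour tries to jump onto the carrier. In particular $X_t\le Y_t$. By (F2), $Y$ is a Poisson process of rate $1-\rho$, and Chernoff's bound gives $\Prob(X_t\ge vt)\le e^{-tI(v)}$.

For the lower bound, fix $\eps>0$ and consider three events:
\begin{enumerate}
\item $|Y_s-(v+\eps)s|\le\eps t/3$ for all $s\le t$;
\item the sites in $[-\eps t,-1]$ are initially empty;
\item for all $s\le t$, the clock of the first particle to the left of the origin rings at most $s+\eps t/3$ times by time $s$.
\end{enumerate}
They are independent, because $Y$ does not depend on the particles behind it. Tilting the rate of $Y$ to $v+\eps$ shows that the first has probability at least $e^{-tI(v+\eps)-o(t)}$. The second has probability at least $(1-\rho)^{\eps t}$, and the probability of the third tends to one. On their intersection, the left neighbour stays at distance at least $\eps t/3$ from $Y$, since $v\ge1$. For large $t$ this forces $X_t=Y_t\ge vt$. Letting $t\to\infty$ and then $\eps\to0$ proves \eqref{ldp}.\qed

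\end{document}
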